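\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\subgZ}{\partial_{\ZZ}}
\newcommand{\subgR}{\partial_{\RR}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Integral Subgradients and Conjugacy\\ beyond Integrally Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Murota and Tamura proved that integer-valued integrally convex functions
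have integral subgradients, equal their integral biconjugates, and satisfy
Fenchel duality with all separable convex functions.
This paper determines exactly which integer-valued functions satisfy that duality.
They are the functions all of whose one-variable minors are convex, or equivalently,
whose local extension with integer slopes is convex.
All of them have integral subgradients and equal their biconjugates, and their class,
unlike that of integrally convex functions, is closed under conjugation.
It coincides with the class of integrally convex functions if and only if
the dimension is at most three.
We also characterize the integral conjugates of integrally convex functions
by a local condition, which answers a question of Murota and Tamura.
\end{abstract}

\section{Introduction}
\label{SCintro}

The integrally convex functions of Favati and Tardella \cite{FT90}
include most of the functions studied in discrete convex analysis,
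among them the L-convex and M-convex functions; see \cite{Mur03,MT23}.
This paper is about the duality theory of integer-valued functions
in and around this class.

Unless stated otherwise, a function on $\ZZ^n$ takes values in
$\ZZ\cup\{+\infty\}$, and its effective domain
$\dom f=\{x\in\ZZ^n\mid f(x)<+\infty\}$ is nonempty.
The \emph{integral conjugate} of $f$ and the \emph{integral subdifferential}
of $f$ at $x\in\dom f$ are
\begin{align*}
 f^{\bullet}(p)&=\sup\{\ip{p}{x}-f(x)\mid x\in\ZZ^n\}\qquad(p\in\ZZ^n),\\
 \subgZ f(x)&=\{p\in\ZZ^n\mid f(y)-f(x)\ge\ip{p}{y-x}\text{ for all }y\in\ZZ^n\}.
\end{align*}
Let $\calF$ be the class of integer-valued integrally convex functions,
and let $\calF^{\bullet}=\{f^{\bullet}\mid f\in\calF\}$.

Murota and Tamura \cite{MT20} showed that every $f\in\calF$ satisfies
$f^{\bullet\bullet}=f$ and $\subgZ f(x)\ne\emptyset$ for $x\in\dom f$.
They later strengthened this to the Fenchel-type formula
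\begin{equation}\label{fenchel}
 \inf_{x\in\ZZ^n}\{f(x)+\Phi(x)\}
 =\sup_{p\in\ZZ^n}\{-f^{\bullet}(p)-\Phi^{\bullet}(-p)\}
\end{equation}
for $f\in\calF\cup\calF^{\bullet}$ and separable convex $\Phi$,
provided that one side is finite \cite{MT22}.
This contains the formula of Frank and Murota \cite{FM22} for box-TDI polyhedra,
and it is the strongest result of this kind that we know.
On the other hand, $\calF^{\bullet}\ne\calF$ in dimension four \cite{MS01}.
Two questions remain.
\begin{itemize}
\item Which functions $f$ satisfy \eqref{fenchel} for all separable convex $\Phi$?
\item Which functions belong to $\calF^{\bullet}$?
A direct characterization is asked for in the concluding section of \cite{MT20}.
\end{itemize}

We answer both. The main tool is a variant $\hat f$ of the local convex extension
in which only integer slopes are allowed. The results are as follows.
\begin{enumerate}
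\item
Formula \eqref{fenchel} holds for all separable convex $\Phi$ if and only if
$\hat f$ is convex, if and only if all one-variable minors of $f$ are convex
(Theorem~\ref{THchar}). We denote the class of these functions by $\calD$.
The class of separable convex functions cannot be enlarged either
(Proposition~\ref{PRsep}).
\item
Every $f\in\calD$ has integral subgradients and satisfies
$f^{\bullet\bullet}=f$ and $f^{\bullet}\in\calD$
(Theorems \ref{THsubg} and~\ref{THconj}).
For $n\ge4$ the class $\calD$ is strictly larger than $\calF\cup\calF^{\bullet}$.
For $n\le3$ the three classes coincide, so that conjugation preserves
integral convexity in these dimensions (Theorem~\ref{THdim}).
\item
A function $g$ belongs to $\calF^{\bullet}$ if and only if $\hat g$ is convex and
has an improvement property along $\{-1,0,1\}$-directions.
Equivalently, one sufficiently large dilation of $g$ belongs to $\calD$
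(Theorem~\ref{THdual}). The dilation factor needed is $n^{(1/2+o(1))n}$
(Proposition~\ref{PRsharp}).
\end{enumerate}

Several ideas have antecedents.
We choose subgradients one coordinate at a time, as in the proof of the
Hahn--Banach theorem; this takes the place of the Fourier--Motzkin elimination
in \cite{MT20,MT22}.
Convexity of discrete marginal functions is studied by
Kiselman and Samieinia \cite{KS17} and, for integrally convex functions,
by Moriguchi and Murota \cite{MM19}.
The dilation criterion is modeled on the characterization of box-TDI polyhedra by
Chervet, Grappe, and Robert \cite{CGR21}, and the improvement property resembles
the single improvement property of Gul and Stacchetti \cite{GS99}.

Section~\ref{SCdef} recalls integral convexity and defines the class $\calD$.
The results are stated in Section~\ref{SCres} and proved in Section~\ref{SCproof}.
Section~\ref{SCconcl} contains some final remarks.

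\section{Integrally Convex and Minor-Convex Functions}
\label{SCdef}

A \emph{box} is a product $B=B_1\times\cdots\times B_n$ of nonempty intervals
of integers, possibly infinite.
The indicator function $\delta_S$ is $0$ on $S$ and $+\infty$ elsewhere,
and $f[-p](x)=f(x)-\ip{p}{x}$.
A function $\varphi:\ZZ\to\ZZ\cup\{+\infty\}$ is \emph{convex} if
$\dom\varphi$ is an interval and $\varphi(t-1)+\varphi(t+1)\ge2\varphi(t)$ for all $t$;
here we allow an empty domain.
A function $\Phi(x)=\sum_i\varphi_i(x_i)$ with convex $\varphi_i$ and nonempty domain
is \emph{separable convex}. As is well known, $\Phi^{\bullet}$ is then
separable convex and $\Phi^{\bullet\bullet}=\Phi$.

For $u\in\RR^n$ let
$N(u)=\{z\in\ZZ^n\mid\lfloor u\rfloor\le z\le\lceil u\rceil\}$.
The \emph{local convex extension} $\tilde f(u)$ is the minimum of
$\sum_z\lambda_zf(z)$ over all convex combinations
$u=\sum_{z\in N(u)}\lambda_zz$. By linear programming duality,
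\begin{equation}\label{tilde}
 \tilde f(u)=\sup_{p\in\RR^n}\ \min_{z\in N(u)}\{f(z)+\ip{p}{u-z}\},
\end{equation}
and the supremum is attained when it is finite.
The function $f$ is \emph{integrally convex} if $\tilde f$ is convex.
A set $S\subseteq\ZZ^n$ is integrally convex if $u\in\conv S$ implies
$u\in\conv(S\cap N(u))$, that is, if $\delta_S$ is integrally convex.
In that case $\conv S$ is an integer polyhedron \cite{MT20}
and $S=\ZZ^n\cap\conv S$.

\begin{theorem}[\cite{FT90,MMTT19}]\label{THFT}
A function $f$ is integrally convex if and only if $\dom f$ is integrally convex and
$\tilde f((x+y)/2)\le(f(x)+f(y))/2$ whenever $x,y\in\ZZ^n$ and $\|x-y\|_\infty=2$.
\end{theorem}

Restricting the slopes in \eqref{tilde} to integers, we define the
\emph{integer-slope extension}
\begin{equation}\label{hat}
 \hat f(u)=\sup_{p\in\ZZ^n}\ \min_{z\in N(u)}\{f(z)+\ip{p}{u-z}\}
 \qquad(u\in\RR^n).
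\end{equation}
The value $\hat f(u)$ depends only on the values of $f$ on $N(u)$.
We have $\hat f\le\tilde f$, and $\hat f=f$ on $\ZZ^n$. Moreover,
\begin{equation}\label{domhat}
 \hat f(u)<+\infty\iff u\in\conv(\dom f\cap N(u)).
\end{equation}
Indeed, a point outside the convex hull of a finite set is strictly separated
from it by an integer vector, whose large multiples can be used in \eqref{hat}.

A \emph{minor} of $f$ is a function of one variable of the form
\begin{equation}\label{minor}
 \psi(t)=\min\{f[-p](z)\mid z\in B,\ z_i=t\}\qquad(t\in\ZZ),
\end{equation}
where $B$ is a finite box, $p\in\ZZ^n$, $1\le i\le n$, and $\min\emptyset=+\infty$.
We call $f$ \emph{minor-convex} if all its minors are convex, and we write
$\calD$ for the class of minor-convex functions.

\section{Results}
\label{SCres}

\subsection{Integral subgradients and Fenchel duality}

\begin{theorem}[Characterization]\label{THchar}
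For $f:\ZZ^n\to\ZZ\cup\{+\infty\}$ with $\dom f\neq\emptyset$,
the following are equivalent.
\begin{itemize}
\item[\rm(a)] $f$ is minor-convex.
\item[\rm(b)] $\hat f$ is convex on $\RR^n$.
\item[\rm(c)] For all $x,y\in\ZZ^n$,
\begin{equation}\label{mid}
 \hat f\Big(\frac{x+y}{2}\Big)\le\frac{f(x)+f(y)}{2}.
\end{equation}
\item[\rm(d)] $\dom f$ is integrally convex, and \eqref{mid} holds
whenever $\|x-y\|_\infty=2$.
\item[\rm(e)] Formula \eqref{fenchel} holds for every separable convex $\Phi$
for which its left-hand side is finite.
\end{itemize}
\end{theorem}
\begin{proof}
See Section~\ref{SCpfchar} for (a)--(d) and Section~\ref{SCpfsubg} for (e).
\end{proof}

Since $\hat f\le\tilde f$, condition (c) shows that $\calF\subseteq\calD$.
By (d), an indicator function $\delta_S$ belongs to $\calD$
exactly when $S$ is integrally convex.
In the next theorem, $\subgR f(x)$ is defined like $\subgZ f(x)$ with $p\in\RR^n$.

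\begin{theorem}[Integral subdifferentiability]\label{THsubg}
Let $f\in\calD$, and let $\Phi$ be separable convex.
\begin{itemize}
\item[\rm(1)] If $x\in\dom f\cap\dom\Phi$ minimizes $f+\Phi$, then some
$p\in\subgZ f(x)$ satisfies $-p\in\subgZ\Phi(x)$.
\item[\rm(2)] For every $x\in\dom f$ we have $\subgZ f(x)\ne\emptyset$.
If $B$ is a box and $\subgR f(x)$ meets $\conv B$, then $\subgZ f(x)$ meets $B$.
\item[\rm(3)] Formula \eqref{fenchel} holds unless its left-hand side is $+\infty$
and its right-hand side is $-\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
See Section~\ref{SCpfsubg}.
\end{proof}

In particular, the theorems of \cite{MT20,MT22} survive an error of less than
$1/2$ in the midpoint inequality for integral convexity.

\begin{corollary}\label{COhalf}
If $\tilde f((x+y)/2)<(f(x)+f(y)+1)/2$ for all $x,y\in\dom f$, then $f\in\calD$.
\end{corollary}
\begin{proof}
The value $\hat f((x+y)/2)$ is a half-integer and is at most $\tilde f((x+y)/2)$.
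Hence \eqref{mid} holds.
\end{proof}

The inequality must be strict: the function on $\{0,1,2\}$ with values $0,1,1$
has no subgradient at $1$.
The next proposition shows that no further function $\Phi$ can be admitted
in \eqref{fenchel}, even if $f$ is restricted to $\calF$.

\begin{proposition}\label{PRsep}
Let $\Phi$ be any function such that \eqref{fenchel} holds for every $f\in\calF$
for which the left-hand side is finite. Then $\Phi$ is separable convex.
\end{proposition}
\begin{proof}
See Section~\ref{SCpfsep}.
\end{proof}

\subsection{Integral biconjugacy and conjugacy}

Write $f^{*}(q)=\sup\{\ip{q}{x}-f(x)\mid x\in\ZZ^n\}$ for $q\in\RR^n$.

\begin{theorem}[Conjugacy]\label{THconj}
If $f\in\calD$, then $f^{\bullet\bullet}=f$ and $f^{\bullet}\in\calD$.
Moreover,
\begin{equation}\label{hatstar}
 \hat f=(f^{\bullet})^{*},\qquad \widehat{f^{\bullet}}=f^{*}.
\end{equation}
\end{theorem}
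\begin{proof}
See Section~\ref{SCpfconj}.
\end{proof}

Thus conjugation is an involution of $\calD$, and $\calF^{\bullet}\subseteq\calD$.
By \eqref{hatstar}, the real conjugate $f^{*}$ is recovered from the
integral conjugate $f^{\bullet}$ one unit cube at a time.

\begin{remark}
Biconjugacy of a single function does not imply minor-convexity,
as the indicator function of $\{(0,0),(2,1)\}$ shows.
However, a function $\psi$ of one variable with $\psi^{\bullet\bullet}=\psi$ is convex.
So $\calD$, taken over all dimensions, is the largest class that satisfies
integral biconjugacy and is closed under taking minors with nonempty domain.
\end{remark}

\subsection{Conjugates of integrally convex functions}

For a function $g$ and an integer $k\ge1$, define the \emph{dilation}
\[
 g^{(k)}(p)=k\,\hat g(p/k)\qquad(p\in\ZZ^n).
\]
By \eqref{hat}, its values lie in $\ZZ\cup\{+\infty\}$, and $g^{(1)}=g$.
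For $J\subseteq\{1,\dots,n\}$, let $\RR^J$ be the space of vectors in $\RR^n$
that vanish outside $J$.

\begin{theorem}[Characterization of $\calF^{\bullet}$]\label{THdual}
For $g:\ZZ^n\to\ZZ\cup\{+\infty\}$ with $\dom g\ne\emptyset$,
the following are equivalent.
\begin{itemize}
\item[\rm(a)] $g$ is the integral conjugate of an integer-valued
integrally convex function.
\item[\rm(b)] $\hat g$ is convex and has the following improvement property.
Let $q\in\RR^n$ with $\hat g(q)<+\infty$, $x\in\ZZ^n$, and $J\subseteq\{1,\dots,n\}$.
If $q$ does not minimize $\hat g-\ip{\cdot}{x}$ over $q+\RR^J$, then
\[
 \hat g(q+\varepsilon d)-\varepsilon\ip{d}{x}<\hat g(q)
\]
for some $d\in\{-1,0,1\}^n\cap\RR^J$ and some $\varepsilon>0$.
\item[\rm(c)] $g^{(k)}\in\calD$ for every $k\ge1$.
\item[\rm(d)] $g\in\calD$, and $g^{(k)}\in\calD$ for some $k\ge n^{n/2+1}$.
\end{itemize}
\end{theorem}
\begin{proof}
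See Section~\ref{SCpfdual}.
\end{proof}

Conditions (b)--(d) do not mention the conjugate of $g$.
Like the definition of integral convexity, they concern an extension of $g$
that is computed on each unit cube separately.
The bound in (d) has the right order of growth in the exponent.

\begin{proposition}\label{PRsharp}
There are integers $K_n\ge n^{(1/2-o(1))n}$ such that, for all large $n$,
some function $g\notin\calF^{\bullet}$ on $\ZZ^n$ satisfies
$g^{(k)}\in\calD$ for $k=1,\dots,K_n$.
\end{proposition}
\begin{proof}
See Section~\ref{SCpfdim}.
\end{proof}

\begin{remark}
Let $S$ be integrally convex, $P=\conv S$, and $g=\delta_S$.
Then $g^{(k)}$ is the indicator function of $kP\cap\ZZ^n$,
and (c) says that every $kP$ is box-integer.
For an integer polyhedron $P$ this is equivalent to being box-TDI \cite{CGR21}.
So the indicator functions in $\calF^{\bullet}$ are exactly those of the sets of
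integer points of integer box-TDI polyhedra.
\end{remark}

\begin{theorem}\label{THdim}
If $n\le3$, then $\calD=\calF=\calF^{\bullet}$.
If $n\ge4$, then $\calD\supsetneq\calF\cup\calF^{\bullet}$.
\end{theorem}
\begin{proof}
See Section~\ref{SCpfdim} for $n\le3$.
For $n\ge4$ use Example~\ref{EX}, with any further variables fixed at zero.
\end{proof}

\begin{example}\label{EX}
Let $x=(-1,0,0,0)$, $y=(1,1,1,1)$, and
\[
 a^1=(0,1,0,0),\quad a^2=(0,0,1,0),\quad a^3=(0,0,0,1),\quad a^4=(0,1,1,1).
\]
Let $f(a^1)=1$, let $f=0$ at the other five points, and let $f=+\infty$ elsewhere.
The only pair in $\dom f$ at $\ell_\infty$-distance more than $1$ is $\{x,y\}$.
Its midpoint $m$ is the barycenter of the affinely independent points $a^1,\dots,a^4$,
so $\tilde f(m)=1/4$.
Hence $f\notin\calF$, while $f\in\calD$ by Corollary~\ref{COhalf}.

The polytope $P=\conv(\dom f)$ satisfies $-2z_1+z_2+z_3+z_4\ge1$,
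and $\dom f^{(2)}=2P\cap\ZZ^4$.
The average of $2y,2a^1,2a^2,2a^3$ is $u=(1/2,1,1,1)$.
Of the two points of $N(u)$, the point $(1,1,1,1)$ is not in $2P$.
So $\dom f^{(2)}$ is not integrally convex, and $f^{(2)}\notin\calD$.
By Theorem~\ref{THdual}, $f\notin\calF^{\bullet}$.
\end{example}

\section{Proofs}
\label{SCproof}

\subsection{Proof of the equivalence of (a)--(d) in Theorem~\ref{THchar}}
\label{SCpfchar}

We begin with three facts about functions of one variable.

\begin{lemma}\label{LMone}
Let $\psi,\varphi:\ZZ\to\ZZ\cup\{+\infty\}$ be convex, and let $u,\alpha\in\RR$.
\begin{itemize}
\item[\rm(1)] If $N(u)\subseteq\dom\psi$, there is $r\in\ZZ$ such that every point
of $N(u)$ minimizes $\psi[-r]$.
\item[\rm(2)] Let $\dom\psi$ be finite.
If $\min_{t\in N(u)}\{\psi(t)+p(u-t)\}>\alpha$ for some $p\in\ZZ$,
then $\min_{t\in\ZZ}\{\psi(t)+r(u-t)\}>\alpha$ for some $r\in\ZZ$.
\item[\rm(3)] If $s\in\dom\psi\cap\dom\varphi$ minimizes $\psi+\varphi$,
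then some $r\in\subgZ\psi(s)$ satisfies $-r\in\subgZ\varphi(s)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $s\in\dom\psi$, the set $\subgZ\psi(s)$ is the nonempty interval of integers
from $\psi(s)-\psi(s-1)$ to $\psi(s+1)-\psi(s)$.

(1) Take $r\in\subgZ\psi(u)$ if $u\in\ZZ$, and
$r=\psi(\lceil u\rceil)-\psi(\lfloor u\rfloor)$ otherwise.

(2) If $u\notin\conv(\dom\psi)$, take $|r|$ large with the appropriate sign.
Otherwise $N(u)\subseteq\dom\psi$, and we take $r$ from (1).
Then $\min_{t\in\ZZ}\{\psi(t)+r(u-t)\}$ is the linear interpolation of $\psi$ at $u$.
This is a convex combination of the numbers $\psi(t)+p(u-t)$, $t\in N(u)$,
so it exceeds $\alpha$.

(3) Minimality gives $\psi(s)-\psi(s-1)\le\varphi(s-1)-\varphi(s)$ and
$\varphi(s)-\varphi(s+1)\le\psi(s+1)-\psi(s)$.
So the intervals $\subgZ\psi(s)$ and $-\subgZ\varphi(s)$ meet.
\end{proof}

\emph{Proof of} (a)$\Rightarrow$(b).
We show that for every finite box $B$,
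\begin{equation}\label{boxformula}
 \hat f(u)=\sup_{p\in\ZZ^n}\ \min_{z\in B}\{f(z)+\ip{p}{u-z}\}
 \qquad(u\in\conv B).
\end{equation}
The right-hand side is convex in $u$, so this implies (b).
The inequality $\ge$ holds because $N(u)\subseteq B$.
For the converse, let $\alpha<\hat f(u)$ and put
\[
 B^j=B_1\times\cdots\times B_j\times N(u_{j+1})\times\cdots\times N(u_n)
 \qquad(j=0,\dots,n).
\]
We claim that for each $j$ there is $p\in\ZZ^n$ with
$f(z)+\ip{p}{u-z}>\alpha$ for all $z\in B^j$.
For $j=0$ this follows from \eqref{hat}. Suppose that $p$ works for $j-1$.
The function
\[
 \psi(t)=\min\Big\{f(z)-\sum_{i\ne j}p_iz_i\ \Big|\ z\in B^j,\ z_j=t\Big\}
\]
is a minor of $f$, hence convex, and
$\psi(t)+p_j(u_j-t)>\alpha-\sum_{i\ne j}p_iu_i$ for $t\in N(u_j)$.
By Lemma~\ref{LMone}(2) we can change $p_j$ so that this holds for all $t\in\ZZ$.
The new vector works for $j$. The case $j=n$ gives \eqref{boxformula}.

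\smallskip
\emph{Proof of} (b)$\Rightarrow$(c) \emph{and} (b)$\Rightarrow$(d).
Inequality \eqref{mid} follows from $\hat f=f$ on $\ZZ^n$.
Also, $\hat f$ is finite on $\conv(\dom f)$, so $\dom f$ is integrally convex
by \eqref{domhat}.

\smallskip
\emph{Proof of} (c)$\Rightarrow$(a).
With $m=(x+y)/2$, inequality \eqref{mid} can be written as
\begin{equation}\label{midp}
 \min_{z\in N(m)}f[-p](z)\le\frac{f[-p](x)+f[-p](y)}{2}
 \qquad\text{for all }p\in\ZZ^n.
\end{equation}
Let $\psi$ be the minor \eqref{minor}, and let $s,t\in\dom\psi$ with $t-s\ge2$.
Choose $x,y\in B$ attaining $\psi(s)$ and $\psi(t)$.
Since $N(m)\subseteq B$, inequality \eqref{midp} gives $t'\in N((s+t)/2)$ with
$\psi(t')\le(\psi(s)+\psi(t))/2$.
As $s<t'<t$, the domain of $\psi$ has no gaps.
The case $t-s=2$ gives the convexity inequality.

\smallskip
\emph{Proof of} (d)$\Rightarrow$(b).
If $\|x-y\|_\infty\le1$, then $x,y\in N(m)$ and \eqref{midp} is trivial.
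Hence $f+\delta_U$ satisfies (c), and therefore (b), for every box
$U=a+\{-1,0,1\}^n$ that meets $\dom f$.
Its integer-slope extension agrees with $\hat f$ on $\conv U$.
So $\hat f$ is convex in a neighborhood of each point where it is finite.
By \eqref{domhat} and (d), these points form the convex set $\conv(\dom f)$.
A finite and locally convex function on a segment is convex, so $\hat f$ is convex.
\qed

\subsection{Proof of Theorem~\ref{THsubg} and of condition (e) in Theorem~\ref{THchar}}
\label{SCpfsubg}

\begin{lemma}\label{LMbasic}
Let $f\in\calD$.
\begin{itemize}
\item[\rm(1)] If $\Phi$ is separable convex and $\dom f\cap\dom\Phi\ne\emptyset$,
then $f+\Phi\in\calD$.
\item[\rm(2)] Let $p\in\ZZ^n$. If $x\in\dom f$ minimizes $f[-p]$ over
$x+\{-1,0,1\}^n$, then it minimizes $f[-p]$ over $\ZZ^n$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $x,y\in\dom(f+\Phi)$ and $m=(x+y)/2$. Then $N(m)\subseteq\dom\Phi$.
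By Lemma~\ref{LMone}(1) there is $r\in\ZZ^n$ such that every point of $N(m)$
minimizes $\Phi[-r]$.
Since $(f+\Phi)[-p]=f[-(p-r)]+\Phi[-r]$, inequality \eqref{midp} for $f+\Phi$
follows from \eqref{midp} for $f$.

(2) Let $U=x+\{-1,0,1\}^n$, let $B\supseteq U$ be a finite box, and put
$B^j=B_1\times\cdots\times B_j\times U_{j+1}\times\cdots\times U_n$.
Suppose that $x$ minimizes $f[-p]$ over $B^{j-1}$.
Then the minor given by $B^j$, $p$, and $j$ has a local minimum at $x_j$,
with value $f[-p](x)$. This minor is convex, so $x$ minimizes $f[-p]$ over $B^j$.
By induction $x$ is a minimizer over $B$, which was arbitrary.
\end{proof}

\emph{Proof of Theorem~\ref{THsubg}}(1).
Write $\Phi(z)=\sum_i\varphi_i(z_i)$ and $U=x+\{-1,0,1\}^n$.
We choose integers $p_1,\dots,p_n$ in turn so that $-p_j\in\subgZ\varphi_j(x_j)$ and
\begin{equation}\label{induct}
 x\text{ minimizes }\ f(z)-\sum_{i\le j}p_iz_i+\sum_{i>j}\varphi_i(z_i)\ \text{ over }U.
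\end{equation}
For $j=0$, statement \eqref{induct} holds by assumption.
Suppose that it holds for $j-1$, and put
\[
 h(z)=f(z)-\sum_{i<j}p_iz_i+\sum_{i>j}\varphi_i(z_i),\qquad
 \psi(t)=\min\{h(z)\mid z\in U,\ z_j=t\}.
\]
By Lemma~\ref{LMbasic}(1), $\psi$ is convex.
Since $x$ minimizes $h(z)+\varphi_j(z_j)$ over $U$, we have $\psi(x_j)=h(x)$,
and $x_j$ minimizes $\psi+\varphi_j$.
Lemma~\ref{LMone}(3) gives $p_j\in\subgZ\psi(x_j)$ with $-p_j\in\subgZ\varphi_j(x_j)$.
For $z\in U$ we get
\[
 h(z)-p_jz_j\ge\psi(z_j)-p_jz_j\ge\psi(x_j)-p_jx_j=h(x)-p_jx_j,
\]
which is \eqref{induct} for $j$.
Finally, \eqref{induct} for $j=n$ and Lemma~\ref{LMbasic}(2) give $p\in\subgZ f(x)$.

\smallskip
\emph{Proof of} (2).
The first claim is (1) with $\Phi=\delta_{\{x\}}$.
For the second, take $\Phi(z)=\sup_{p\in B}\ip{p}{x-z}$, which is separable convex
with $\subgZ\Phi(x)=-B$.
If $q\in\subgR f(x)\cap\conv B$, then
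$f(z)+\Phi(z)\ge f(z)+\ip{q}{x-z}\ge f(x)$ for all $z$.
So $x$ minimizes $f+\Phi$, and (1) applies.

\smallskip
\emph{Proof of} (3).
The inequality $\ge$ in \eqref{fenchel} follows from the definition of the conjugate.
This settles the case where the left-hand side is $-\infty$.
If the left-hand side is finite, it is attained at some $x$ by integrality,
and the vector $p$ from (1) gives equality.

It remains to treat the case where $\dom f\cap\dom\Phi=\emptyset$ while
$c_1=f^{\bullet}(r)$ and $c_2=\Phi^{\bullet}(-r)$ are finite for some $r\in\ZZ^n$.
Let $\rho(z)$ be the $\ell_1$-distance from $z$ to the box $\dom\Phi$.
For a positive integer $K$, the function $\Phi_K(z)=K\rho(z)-\ip{r}{z}-c_2$
is finite and separable convex.
It satisfies $\Phi_K\le\Phi$ and $f+\Phi_K\ge K-c_1-c_2$.
By the finite case there is $p\in\ZZ^n$ with
\[
 -f^{\bullet}(p)-\Phi^{\bullet}(-p)\ge-f^{\bullet}(p)-\Phi_K^{\bullet}(-p)\ge K-c_1-c_2 .
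\]
Letting $K\to\infty$ shows that the right-hand side of \eqref{fenchel} is $+\infty$.
\qed

\smallskip
Part (3) contains the implication (a)$\Rightarrow$(e) of Theorem~\ref{THchar}.
The following completes the proof of that theorem.

\smallskip
\emph{Proof of} (e)$\Rightarrow$(c).
Let $x,y\in\dom f$, $m=(x+y)/2$, and $p\in\ZZ^n$.
Take a finite box $B$ containing $x$ and $y$, let $\rho$ be the $\ell_1$-distance
to $N(m)$, and put $\Phi=(\delta_B+K\rho)[-p]$ for a positive integer $K$.
For every $q\in\ZZ^n$ we have
\[
 -f^{\bullet}(q)\le\frac{f(x)+f(y)}2-\ip{q}{m},\qquad
 -\Phi^{\bullet}(-q)\le\min_{z\in N(m)}\ip{q-p}{z}\le\ip{q-p}{m}.
\]
So (e) gives $z\in B$ with $f[-p](z)+K\rho(z)\le(f[-p](x)+f[-p](y))/2$.
For large $K$ this forces $z\in N(m)$, and \eqref{midp} follows.
\qed

\subsection{Proof of Proposition~\ref{PRsep}}
\label{SCpfsep}

Formula \eqref{fenchel} is symmetric in $f$ and $\Phi$, and separable convex
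functions belong to $\calF$. Hence $\Phi\in\calD$ by Theorem~\ref{THchar}.

Let $x,y\in\dom\Phi$ with $\|x-y\|_\infty\le1$, let $m=(x+y)/2$,
and let $x',y'\in N(m)$ satisfy $x'+y'=x+y$.
For an integer $M\ge\Phi(x)$, put $f=-\min(\Phi,M)$ on $N(m)$ and $f=+\infty$ elsewhere.
Then $f\in\calF$, since its domain lies in a unit cube, and $\min(f+\Phi)=0$.
So for some $q\in\ZZ^n$,
\[
 0=-f^{\bullet}(q)-\Phi^{\bullet}(-q)
 \le\frac{f(x')+f(y')}2+\frac{\Phi(x)+\Phi(y)}2 .
\]
Letting $M\to\infty$ and then exchanging the two pairs, we obtain
\begin{equation}\label{modular}
 \Phi(x')+\Phi(y')=\Phi(x)+\Phi(y).
\end{equation}

Thus the part of $\dom\Phi$ in a unit cube contains, with any two points,
all vertices of the face they span. It is therefore empty or the vertex set of a face.
Since $\dom\Phi$ is integrally convex, the polyhedron $P=\conv(\dom\Phi)$
is a union of faces of unit cubes, and so is each face of $P$.
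The affine hull of each face of $P$ is then parallel to a coordinate subspace.
Hence $\dom\Phi=P\cap\ZZ^n$ is a box.
By \eqref{modular} all mixed second differences of $\Phi$ vanish on this box,
so $\Phi$ is a sum of functions of one variable.
These are convex because $\Phi$ is minor-convex.
\qed

\subsection{Proof of Theorem~\ref{THconj}}
\label{SCpfconj}

By Theorem~\ref{THsubg}(2) we have $\dom f^{\bullet}\ne\emptyset$.
Theorem~\ref{THsubg}(3) therefore applies to every $\Phi$ with finite domain.
For $\Phi=\delta_{\{x\}}$ with $x\in\ZZ^n$, it reads $f(x)=f^{\bullet\bullet}(x)$.

Next let $\Phi$ be separable convex with $\inf(f^{\bullet}+\Phi)$ finite,
and put $\Psi(x)=\Phi^{\bullet}(-x)$. Then $\Psi^{\bullet}(-p)=\Phi(p)$.
Theorem~\ref{THsubg}(3) for $f$ and $\Psi$ gives
\[
 \inf_p\{f^{\bullet}(p)+\Phi(p)\}=-\inf_x\{f(x)+\Psi(x)\}
 =\sup_x\{-f^{\bullet\bullet}(x)-\Phi^{\bullet}(-x)\}.
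\]
So $f^{\bullet}$ satisfies Theorem~\ref{THchar}(e), that is, $f^{\bullet}\in\calD$.

The inequality $(f^{\bullet})^{*}\le\hat f$ is clear from \eqref{hat}, because
$\ip{p}{u}-f^{\bullet}(p)=\inf_{z\in\ZZ^n}\{f(z)+\ip{p}{u-z}\}$.
Conversely, let $p\in\ZZ^n$ and $\Phi=\delta_{N(u)}[-p]$.
Since $-\Phi^{\bullet}(-q)\le\ip{q-p}{u}$, formula \eqref{fenchel} gives
\[
 \min_{z\in N(u)}\{f(z)+\ip{p}{u-z}\}
 \le\sup_{q\in\ZZ^n}\{\ip{q}{u}-f^{\bullet}(q)\}=(f^{\bullet})^{*}(u).
\]
This proves the first identity in \eqref{hatstar}.
The second is the first applied to $f^{\bullet}$.
\qed

\subsection{Proof of Theorem~\ref{THdual}}
\label{SCpfdual}

Each of (a)--(d) implies $g\in\calD$, so we assume this and put $f=g^{\bullet}$.
By Theorem~\ref{THconj} we have $f\in\calD$, $g=f^{\bullet}$, and $\hat g=f^{*}$.
Condition (a) says that $f$ is integrally convex.

\smallskip
\emph{Equivalence of} (a), (c), \emph{and} (d).
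From $\hat g=f^{*}$ we get $g^{(k)}=(kf)^{\bullet}$. Also,
\[
 kf(x)\ge(kf)^{\bullet\bullet}(x)\ge\sup_{p\in\ZZ^n}\{\ip{kp}{x}-kg(p)\}=kf(x).
\]
So $kf$ and $g^{(k)}$ are conjugate to each other, and Theorem~\ref{THconj} gives
\begin{equation}\label{kf}
 g^{(k)}\in\calD\iff kf\in\calD .
\end{equation}
If $f$ is integrally convex, so is every $kf$.
Hence (a)$\Rightarrow$(c), and (c)$\Rightarrow$(d) is trivial.

Suppose that (d) holds and (a) fails.
As $\dom f$ is integrally convex, Theorem~\ref{THFT} gives $x,y\in\dom f$
with $\|x-y\|_\infty=2$ and $c<\tilde f(m)<+\infty$,
where $m=(x+y)/2$ and $c=(f(x)+f(y))/2$.
The point $m$ has at most $n-1$ fractional coordinates.
After a translation, the linear program defining $\tilde f(m)$ has at most $n$
nontrivial equations, with $\{0,1\}$-coefficients and half-integral right-hand sides.
By Cramer's rule and Hadamard's inequality, a basic optimal solution has
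common denominator $2\Delta$ for a positive integer $\Delta\le n^{n/2}$.
Therefore $\tilde f(m)\ge c+1/(2\Delta)$.

Take $p\in\RR^n$ attaining the supremum in \eqref{tilde} at $m$,
and round it to a nearest $p'\in k^{-1}\ZZ^n$. For $z\in N(m)$,
\[
 |\ip{p-p'}{m-z}|\le\frac{n-1}{4k}<\frac1{2\Delta}.
\]
The integer slope $kp'$ then shows that $\widehat{kf}(m)>kc$.
So $kf\notin\calD$, contrary to (d) and \eqref{kf}.

\smallskip
\emph{Equivalence of} (a) \emph{and} (b).
Write $G=\hat g=f^{*}$. For $q$ with $G(q)<+\infty$, let $P_q$ be the
subdifferential of $G$ at $q$ in the sense of convex analysis,
and let $\sigma_q$ be the support function of $P_q$.
We use standard facts on conjugates and polyhedral functions from \cite{Roc70}.

\begin{lemma}\label{LMpoly}
Let $G(q)<+\infty$. Then $P_q$ is a nonempty integer polyhedron,
$\sigma_q$ is the directional derivative of $G$ at $q$, and every nonempty face
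of $P_q$ is of the form $P_{q'}$.
\end{lemma}
\begin{proof}
Let $B$ be a finite box with $q$ in the interior of $\conv B$, and put
\[
 Q=\{(x,t)\in\RR^{n+1}\mid t\ge\ip{p}{x}-g(p)\text{ for all }p\in B\cap\dom g\}.
\]
Since $Q$ is a rational polyhedron, $Q_I=\conv(Q\cap\ZZ^{n+1})$ is a polyhedron
\cite[Section~16.2]{Sch86}. By \eqref{boxformula} applied to $g$,
\[
 G(u)=\sup\{\ip{u}{x}-t\mid(x,t)\in Q_I\}\qquad(u\in\conv B).
\]
So $G$ agrees near $q$ with a polyhedral convex function, and $P_q$ is the
projection to $x$ of the face of $Q_I$ that maximizes $\ip{q}{x}-t$.
Hence $P_q$ is a nonempty integer polyhedron.
By polyhedrality, $G(q+d)=G(q)+\sigma_q(d)$ for all small $d$.
Consequently, the face of $P_q$ that maximizes $\ip{d}{\cdot}$ equals
$P_{q+\varepsilon d}$ for small $\varepsilon>0$.
\end{proof}

\begin{lemma}\label{LMcells}
The function $f$ is integrally convex if and only if
$S_q=P_q\cap\ZZ^n$ is integrally convex for every $q$ with $G(q)<+\infty$.
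\end{lemma}
\begin{proof}
Let $H(u)=\sup_{q\in\RR^n}\{\ip{q}{u}-G(q)\}$.
On $\ZZ^n$ we have $H\le f$ because $G=f^{*}$, and $H\ge g^{\bullet}=f$
because $G$ extends $g$.
So $H=f$ on $\ZZ^n$, and $H\le\tilde f$ by convexity.
Since $P_q=\{u\mid H(u)=\ip{q}{u}-G(q)\}$, the set $S_q$ consists of the minimizers
of $f[-q]$, and the minimum is $-G(q)$.

Suppose that $\tilde f$ is convex, and let $u\in\conv S_q$.
Then $\tilde f(u)-\ip{q}{u}\le-G(q)$.
So a convex combination attaining $\tilde f(u)$ uses only points of $S_q\cap N(u)$.

Conversely, suppose that every $S_q$ is integrally convex.
A point $u$ in the relative interior of $\dom H$ lies in some $P_q=\conv S_q$.
Then $u\in\conv(S_q\cap N(u))$, and so $\tilde f(u)\le\ip{q}{u}-G(q)=H(u)$.
At any other point of $\dom H$, the closed convex function $H$ is the limit of its
values along a segment from the relative interior.
The function $\tilde f$ is lower semicontinuous, being polyhedral on each closed
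unit cube. Hence $\tilde f\le H$ everywhere, and $\tilde f=H$ is convex.
\end{proof}

By Lemma~\ref{LMpoly}, the improvement property in (b) says that, for all $q$, $x$, $J$,
\begin{equation}\label{improve}
 \begin{gathered}
 \text{if }\sigma_q(d)<\ip{d}{x}\text{ for some }d\in\RR^J,\\
 \text{then }\sigma_q(d)<\ip{d}{x}\text{ for some }d\in\{-1,0,1\}^n\cap\RR^J .
 \end{gathered}
\end{equation}

Assume (a). By Lemma~\ref{LMcells} and Theorem~\ref{THconj},
the restriction of $\sigma_q$ to $\ZZ^n$, which is $\delta_{S_q}^{\bullet}$,
belongs to $\calD$.
So does $h=\delta_{S_q}^{\bullet}+\delta_{\ZZ^n\cap\RR^J}$, by Lemma~\ref{LMbasic}(1).
Suppose that $\sigma_q(d)<\ip{d}{x}$ for some $d\in\RR^J$.
The epigraph of $\sigma_q$ over $\RR^J$ is a rational polyhedral cone,
so $d$ can be taken integral.
Then $0$ does not minimize $h[-x]$, and Lemma~\ref{LMbasic}(2) gives \eqref{improve}.

Assume (b), and let $u\in P_q$.
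By Lemma~\ref{LMcells}, it suffices to show that every vertex $v$ of the polytope
$P_q\cap\conv N(u)$ is integral.
Suppose that $v_j\notin\ZZ$. Put $I=\{i\mid v_i\in\ZZ\}$ and $J=I\cup\{j\}$.
Let $E$ be the face of $P_q$ that contains $v$ in its relative interior;
by Lemma~\ref{LMpoly}, $E=P_{q'}$ for some $q'$.
If a point $w\in E\setminus\{v\}$ agreed with $v$ on $I$, then
$v\pm\varepsilon(w-v)$ would lie in $E\cap\conv N(u)$ for small $\varepsilon>0$,
and $v$ would not be a vertex. So there is no such point.

Choose $x\in\ZZ^n$ with $x_i=v_i$ for $i\in I$ and $x_j=\lceil v_j\rceil$.
No point of $E$ agrees with $x$ on $J$.
The projection of $E$ to the coordinates in $J$ is a polyhedron,
so separation gives $d\in\RR^J$ with $\sigma_{q'}(d)<\ip{d}{x}$.
By \eqref{improve} we may take $d\in\{-1,0,1\}^n\cap\RR^J$.
Then $\sigma_{q'}(d)$ is an integer, because $E$ is an integer polyhedron. Hence
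\[
 1\le\ip{d}{x}-\sigma_{q'}(d)\le\ip{d}{x-v}=d_j(\lceil v_j\rceil-v_j)<1,
\]
a contradiction.
\qed

\subsection{Proofs of Proposition~\ref{PRsharp} and Theorem~\ref{THdim}}
\label{SCpfdim}

\emph{Proof of Proposition~\ref{PRsharp}.}
Alon and Vu \cite{AV97}, extending a construction of H{\aa}stad \cite{Has94},
showed that there are threshold functions of $r$ variables for which every
representation by integer weights has a weight of absolute value at least
$r^{(1/2-o(1))r}$.
Take $r=n-2$ and regard the threshold as the weight of one more variable.
We obtain $w\in\ZZ^{n-1}$ and $W\ge n^{(1/2-o(1))n}$ with two properties.
First, $\ip{w}{s}\ne0$ for all $s\in\{-1,1\}^{n-1}$.
Second, if $p\in\ZZ^{n-1}$ and $\ip{p}{s}$ has the sign of $\ip{w}{s}$
for all these $s$, then $\|p\|_1\ge W$.

Let $\mathbf 1$ be the all-one vector. For $z\in\{0,1\}^{n-1}$, put $h(z)=0$ if
$\ip{w}{2z-\mathbf 1}<0$ and $h(z)=1$ otherwise.
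Define $f$ on $\ZZ\times\ZZ^{n-1}$ by
\[
 f(-1,\mathbf 0)=f(1,\mathbf 1)=0,\qquad f(0,z)=h(z)\quad(z\in\{0,1\}^{n-1}),
\]
and $f=+\infty$ elsewhere.
Only the pair $(-1,\mathbf 0)$, $(1,\mathbf 1)$ can violate \eqref{mid} for $kf$.
Hence $kf\notin\calD$ if and only if some $p\in\ZZ^{n-1}$ satisfies
\begin{equation}\label{threshold}
 \ip{p}{2z-\mathbf 1}<2k\,h(z)\qquad(z\in\{0,1\}^{n-1}).
\end{equation}
For such a $p$ we have $\ip{p}{s}<0$ whenever $\ip{w}{s}<0$.
Replacing $s$ by $-s$ shows that the signs agree for all $s$.
Therefore $W\le\|p\|_1=\max_s\ip{p}{s}<2k$.
So $kf\in\calD$ for all $k\le K_n=\lfloor W/2\rfloor$.
On the other hand, $p=w$ satisfies \eqref{threshold} for large $k$.
By \eqref{kf} and Theorem~\ref{THdual}, $g=f^{\bullet}$ has the required properties.
\qed

\smallskip
\emph{Proof of Theorem~\ref{THdim} for $n\le3$.}
Let $f\in\calD$, $\|x-y\|_\infty=2$, and $m=(x+y)/2$.
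Then $N(m)$ is the vertex set of a unit cube of dimension at most two.
For an integer $M$ put $h_M=\min(f,M)$.
The value $\widetilde{h_M}(m)$ is attained by an affine minorant of $h_M$ on $N(m)$
that interpolates $h_M$ on an affine basis of $N(m)$.
In dimension at most two every such basis is unimodular,
so this minorant has integer slopes.
Hence $\hat f(m)\ge\widehat{h_M}(m)=\widetilde{h_M}(m)$.
By \eqref{tilde}, the right-hand side increases to $\tilde f(m)$ as $M\to\infty$.
So $\hat f(m)=\tilde f(m)$, and $f\in\calF$ by Theorems \ref{THchar}(d) and~\ref{THFT}.
Thus $\calD=\calF$, and Theorem~\ref{THconj} gives $\calF^{\bullet}=\calF$.
\qed

\section{Concluding Remarks}
\label{SCconcl}

Results that depend only on integral biconjugacy and integral subdifferentiability
now extend to $\calD$.
An example is the Toland--Singer duality in \cite{MT20},
whose proof uses only the biconjugacy of the subtracted function.

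Theorem~\ref{THdual} describes $\calF^{\bullet}$ through the values of $\hat g$
at fractional points; it is not an exchange axiom on $\ZZ^n$.
Proposition~\ref{PRsharp} shows that large denominators cannot be avoided
in the dilation test, but it does not rule out a test of a different kind.
Murota and Tamura \cite{MT20} also ask for the integral conjugates of BS-convex and
UJ-convex functions, which we have not treated separately.
Conjugacy for such functions, with domains adapted to root systems,
is studied by Fujishige \cite{Fuj14} and Iwamasa \cite{Iwa26}.

\end{document}
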